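\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{propose}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{examples}[equation]{Examples}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ihom}{\underline{\mathrm{Hom}}}
\newcommand{\dlog}{\mathrm{dlog}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
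\newcommand{\bM}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp realizations of $1$-motives over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbieri-Viale and Bertapelle proved a comparison theorem and a duality theorem for the sharp de Rham realization of Laumon $1$-motives over a field of characteristic zero. We prove the duality over every scheme, and the Hodge comparison over every complex algebraic base. The linear parts may contain Witt groups, or degenerate from tori to unipotent groups. We construct a sharp crystalline realization, which depends on liftings of the linear parts, and prove for it a comparison theorem compatible with duality and a Grothendieck--Messing theorem. In positive characteristic we show that these liftings cannot be dispensed with, and that no finite-dimensional extension of the de Rham realization is exact.
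\end{abstract}
\maketitle

\section*{Introduction}
The de Rham realization of a Deligne $1$-motive is the Lie algebra of its universal vector extension \cite[10.1.7]{D}. This construction is well understood in all characteristics. Bertapelle \cite{Be} proved that Deligne's pairing is perfect over any base. The comparison with the crystalline realization and the crystalline nature of the universal extension are established in \cite{ABV} and \cite{AB}, following \cite{Me} and \cite{MM}; for deformations see \cite{BM}.

For Laumon's $1$-motives \cite{La}, which have additive and infinitesimal parts, Barbieri-Viale and Bertapelle \cite{BB} introduced a substitute $M^\sharp$ for the universal extension, with Lie algebra $T_\sharp(M)$. They proved the comparison formula $T_{\oint}(M^\sharp)\cong T_{\oint}(M)^\sharp$ over $\C$, and the duality between $T_\sharp(M)$ and $T_\sharp(M^*)$ over a field of characteristic zero (\S 4.4 and \S 5.3 there). They also predicted a crystalline counterpart $T_\dag$. Since then the Hodge theory has been developed in \cite{KR} and \cite{IY2}, and Russell \cite{Ru} has defined $1$-motives with unipotent part over perfect fields. To our knowledge the sharp realization itself has remained confined to fields of characteristic zero.

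\subsection{Results}
Let $S$ be any scheme. We consider complexes $M=[F\to G]$, where $G$ is an extension of an abelian scheme by a smooth affine group $L$, and $F$ is the Cartier dual of a smooth affine group $L'$. All $L$ and $L'$ with connected fibres are allowed; see \ref{def}. In particular there need be no maximal torus, no additive part and no underlying Deligne $1$-motive.

\subsubsection*{ }
We first extend the two theorems of \cite{BB}. The sharp extension $M^\sharp$ exists over $S$, and $T_\sharp(M)$ is a filtered vector bundle which commutes with base change. The curvature of a canonical connection is a \emph{perfect} pairing
\[T_\sharp(M)\otimes T_\sharp(M^*)\to\cO_S,\]
see \ref{duality}. The formula $T_{\oint}(M^\sharp)\cong T_{\oint}(M)^\sharp$ holds over any $S$ of finite type over $\C$, also where the Betti numbers of the fibres jump; see \ref{hodge}.

\subsubsection*{ }
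Our main result is a \emph{crystalline comparison theorem}, \ref{crys}. Let $S_0\subset S$ be a thickening with nilpotent divided powers. A \emph{frame} of a $1$-motive $M_0$ over $S_0$ is a pair of liftings $L,L'$ of its two linear groups. To these data we attach a vector bundle $T_\dag(M_0,L,L')$ on $S$ such that
\[T_\dag(M_0,L,L')\cong T_\sharp(M)\]
for every lifting $M$ with this frame. The isomorphism is functorial and respects the pairings. Moreover, lifting $M_0$ with the given frame is equivalent to lifting its Hodge filtration to $T_\dag$, see \ref{GM}. Over a perfect field $k$ every free $1$-motive has a frame over $W(k)$, and we obtain the comparison over $W(k)$ for all primes, including $2$; see \ref{padic}. A Deligne $1$-motive has exactly one frame, so in that case $T_\dag$ is a crystal in the usual sense.

\subsubsection*{ }
One would like $T_\dag$ to depend on $M_0$ alone, and the realizations to be exact as in characteristic zero. Both are impossible over every field of characteristic $p$, whatever the construction. No additive functor reduces to $T_\sharp$ modulo $p$ and is $p$-torsion free on elliptic curves (\ref{nolift}). Every right exact extension of the de Rham realization of abelian varieties is infinite-dimensional on $\G_a$ (\ref{noexact}). In \ref{exact} we determine the strongly exact sequences on which $T_\sharp$ is exact. In \S\ref{curves} we work out the case of curves with modulus.

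\subsection{Perspectives}
Apart from the ideal $(2)$ in \ref{padic}, we treat only nilpotent divided powers. The groups $L,L'$ are smooth, which excludes \'etale $p$-torsion in $F$ in characteristic $p$. By \ref{noexact}, an exact theory on an abelian category containing such torsion would need modules of infinite type. We do not address sharp cohomology in degrees greater than one.

\subsection{Notations}
Groups are commutative and are regarded as fppf sheaves. We write $H^*=\ihom(H,\G_m)$, and $\omega_H=(\Lie H)^\vee$ for smooth $H$. A quasi-coherent module is identified with the sheaf it defines. Homomorphisms between such sheaves need not be linear; $\Hom_R$ denotes the linear ones. The coordinate on $\G_m$ is $z$, and $\eps^2=0$. A subscript $0$ denotes restriction to $S_0$. The facts on Cartier duals and exponentials that we need are in the Appendix.

\section{Laumon $1$-motives over a base}
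\subsection{Definition}
An $S$-group $L$ is called \emph{linear} if it is smooth and affine and its coordinate algebra is a locally projective $\cO_S$-module. The last condition is automatic over a field, and also if the fibres are connected \cite[I, 3.3.1]{RG}. By \ref{cartier} a linear group satisfies $L^{**}=L$.

\begin{defn}\label{def}
A (Laumon) \emph{$1$-motive} over $S$ is a complex $M=[u\colon F\to G]$ together with an exact sequence
\[0\to L\to G\to A\to 0,\]
where $A$ is an abelian scheme, $L$ is linear, and $F=L'^*$ for a linear group $L'$. Morphisms are morphisms of complexes which respect the subgroups $L$. We call $M$ \emph{free} if $L$ and $L'$ have connected fibres. We put $M_A=[F\to A]$.
\end{defn}

\begin{examples}
Over a field of characteristic zero this includes all effective $1$-motives of \cite{BB}, with $L$ the maximal connected affine subgroup. Over a perfect field, every smooth connected group is a free $1$-motive. If $L,L'$ are tori we get Deligne $1$-motives. For any element $t$ of a ring $R$, the scheme $\Spec R[x,(1+tx)^{-1}]$ with the law $x+y+txy$ is a linear group; its fibres are $\G_m$ where $t\ne0$ and $\G_a$ where $t=0$.
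\end{examples}

\subsection{Cartier duality}
Put $\Lambda=F\times L$, and define $\iota\colon\Lambda\to G$ by $\iota(\chi,l)=u(\chi)+l$. A \emph{marked extension} of $M$ over an $S$-scheme $T$ is a pair $(E,\sigma)$, where $E$ is an extension of $G_T$ by $\G_m$ and $\sigma\colon\Lambda_T\to E$ is a homomorphism lifting $\iota$. An automorphism of such a pair is a character of $A_T$, hence trivial. So the isomorphism classes form a sheaf $G'$, a group under Baer sum. It is the sheaf of extensions of $M_A$ by $\G_m$.

Put $F'=L^*$ and $\Lambda'=F'\times L'$. We identify $\Lambda'$ with $\Lambda^*$ by
\begin{equation}\label{pair}
\langle(\chi,l),(\chi',l')\rangle=\chi(l')\,\chi'(l)^{-1}.
\end{equation}
Define $\iota'\colon\Lambda'\to G'$ by $\iota'(c)=(\G_m\times G,(c,\iota))$, and let $u'=\iota'|_{F'}$. Let $A'$ be the dual abelian scheme, which represents the extensions of $A$ by $\G_m$.

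\begin{propose}\label{bidual}
There is an exact sequence $0\to L'\to G'\to A'\to0$, so that $M^*=[u'\colon F'\to G']$ is a $1$-motive. The functor $M\mapsto M^*$ commutes with base change, and $M^{**}=M$.
\end{propose}
\begin{proof}
The map $G'\to A'$ sends $(E,\sigma)$ to $E/\sigma(L)$. Its fibre over an extension of $A_T$ is the sheaf of splittings of the pull-back of that extension to $F_T$. This is an $L'$-torsor by \ref{ext}. Hence the sequence is exact and $G'$ is representable. The dual $f'$ of a morphism $f$ acts by pull-back on marked extensions and by transposition on $\Lambda'$.

The universal marked extension is the pull-back $\cP$ to $G\times G'$ of the Poincar\'e biextension of $A\times A'$. Its marking is a trivialization $\sigma$ over $\Lambda\times G'$. The definition of $\iota'$ gives a trivialization $\sigma'$ over $G\times\Lambda'$, with $\sigma=\langle\ ,\ \rangle\,\sigma'$ on $\Lambda\times\Lambda'$. Both are bimultiplicative, since marked extensions have no automorphisms. Write $\cP_g=\cP|_{g\times G'}$. Then $g\mapsto(\cP_g,\sigma')$ is a homomorphism $G\to G''$. It commutes with the maps from $\Lambda=\Lambda''$, because the pairing \eqref{pair} for $M^*$ is inverse to that for $M$. It induces the biduality isomorphisms on $L$ and on $A$, so it is an isomorphism.
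\end{proof}

\subsection{Frames}
Let $S_0\subset S$ be defined by an ideal which is locally on $S$ nilpotent.

\begin{defn}
A \emph{framed $1$-motive} $\bM=(M_0,L,L')$ is a $1$-motive over $S_0$ together with liftings of $L_0$ and $L'_0$ to linear $S$-groups. Thus $\Lambda=L'^*\times L$ lifts $\Lambda_0$. A morphism $f\colon\bM_1\to\bM_2$ is a morphism $f_0$ over $S_0$ together with a lifting $f_\Lambda=f_F\times f_L\colon\Lambda_1\to\Lambda_2$ of the induced map.
\end{defn}

We put $\bM^*=(M_0^*,L',L)$. A $1$-motive over $S$ determines a framed $1$-motive, of which it is called a \emph{lifting}.

\begin{lemma}\label{liftM}
If $S$ is affine, every framed $1$-motive has a lifting.
\end{lemma}
\begin{proof}
By Grothendieck's theorem \cite[App.~1]{Il}, $A_0$ lifts to an abelian scheme $A$. The dual of $[0\to G_0]$ is $[L_0^*\to A_0']$, and it lifts to some $[L^*\to A']$ by \ref{smooth}. The dual of this lifting is an extension $G$ of $A$ by $L$ which lifts $G_0$. Finally $u_0$ lifts to $L'^*\to G$, again by \ref{smooth}.
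\end{proof}

\section{Sharp de Rham realization}
\subsection{Sharp extension}
A \emph{$\natural$-extension} of $M$ is a triple $(E,\sigma,\eta)$, where $(E,\sigma)$ is a marked extension and $\eta\in\omega_E$ restricts to $dz/z$ on $\G_m$. Thus $\eta$ is a connection on $E$ compatible with the group law. Equivalently, it is a linear section
\[s_\eta\colon\Lie G\to\Lie E,\]
namely the one with image $\ker\eta$.

Let $G'^\sharp$ be the group of isomorphism classes of $\natural$-extensions of $M$, and $G^\sharp$ the same group for $M^*$. By \ref{bidual}, a point $x$ of $G^\sharp$ consists of a point $\rho(x)$ of $G$ and a form $\eta_x$ on $\cP_{\rho(x)}$. Hence $G^\sharp$ is a smooth group scheme, with an exact sequence
\[0\to\omega_{G'}\to G^\sharp\xrightarrow{\rho}G\to0.\]
The map $\iota$ lifts to $\iota^\sharp\colon\Lambda=\Lambda'^*\to G^\sharp$, $c\mapsto(\G_m\times G',(c,\iota'),dz/z)$. For $x=\iota^\sharp(c)$, the form $\eta_x$ is the one which vanishes on the section $\sigma(c,-)$ of $\cP_{\iota(c)}$. We regard $L$ as a subgroup of $G^\sharp$ through $\iota^\sharp$. Then $G^\sharp$ is an extension of $A$ by $L\times\omega_{G'}$.

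\begin{defn}
The \emph{sharp extension} of $M$ is $M^\sharp=[u^\sharp\colon F\to G^\sharp]$, where $u^\sharp=\iota^\sharp|_F$. The \emph{sharp de Rham realization} is $T_\sharp(M)=\Lie G^\sharp$.
\end{defn}

Both are additive functors and commute with base change; $f^\sharp$ is pull-back along $f'$.

\subsection{Structure}
For $M=[0\to A]$ the group $G^\sharp$ is the universal vector extension $A^\natural$ \cite[I, \S\S1--4]{MM}. If $S=\Spec R$ and $N$ is an $R$-module, push-out of $A^\natural$ gives
\begin{equation}\label{univ}
\Hom_R(\omega_{A'},N)\cong\Ext(A,N)\cong H^1(A,\cO_A\otimes N),
\end{equation}
and $H^0(A,\cO_A\otimes N)=N$.

Define $r\colon G^\sharp\to\omega_{L'}$ by $r(E,\sigma',\eta)=(\sigma'|_{L'})^*\eta$. This homomorphism extends the restriction map $\omega_{G'}\to\omega_{L'}$ and kills $L$. By \eqref{pair},
\begin{equation}\label{dlog}
r\circ u^\sharp=-\dlog\colon F\to\omega_{L'}.
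\end{equation}

\begin{propose}\label{structure}
Let $S=\Spec R$ and let $N$ be an $R$-module.
\begin{enumerate}
\item[(i)] The kernel of $r$ is $A^\natural\times_AG$, and $G^\sharp/L$ is the push-out of $A^\natural$ along $\omega_{A'}\to\omega_{G'}$.
\item[(ii)] $M^\sharp$ is the pull-back to $M$ of $M_A^\sharp=[F\to G^\sharp/L]$, which is the universal vector extension of $M_A$.
\item[(iii)] A homomorphism $\xi\colon G^\sharp\to N$ which kills $L$ and is linear on $\omega_{G'}$ has the form $\mu\circ r$ with $\mu$ linear.
\end{enumerate}
\end{propose}
\begin{proof}
(i) The form $\eta$ vanishes on $\sigma'(L')$ exactly when it descends to the extension $E/\sigma'(L')$ of $A'$. This gives the kernel. Dividing by $L$ we get a morphism $A^\natural\to G^\sharp/L$ of extensions of $A$, whence the second assertion.

(ii) The extension $\cP_g$ depends only on the image of $g$ in $A$, so $M^\sharp$ is the pull-back of $M_A^\sharp$. Push-out of $M_A^\sharp$ maps the exact sequence
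\[0\to\Hom_R(\omega_{L'},N)\to\Hom_R(\omega_{G'},N)\to\Hom_R(\omega_{A'},N)\to0\]
to $0\to\Hom(F,N)\to\Ext(M_A,N)\to\Ext(A,N)$. The outer maps are bijective, by \eqref{dlog} and \ref{cartier}, and by \eqref{univ}. So the middle one is bijective.

(iii) On $\ker r/L=A^\natural$ the map $\xi$ splits the push-out along $\xi|_{\omega_{A'}}$. By \eqref{univ} it kills $\omega_{A'}$, and then it kills $A^\natural$. So $\xi=\mu r$, and $\mu$ is linear because $\omega_{G'}\to\omega_{L'}$ is linear and surjective.
\end{proof}

By (ii), $M^\sharp$ is the sharp extension of \cite[\S3.1]{BB} over a field of characteristic zero, and $T_\sharp=T_\dR$ on Deligne $1$-motives. The \emph{Hodge filtration} of $T_\sharp(M)$ is the subbundle $\omega_{G'}$. The \emph{weight filtration} is $W_{-2}=\Lie L\subset W_{-1}=\Lie(\ker r)$, with graded pieces $\Lie L$, $T_\dR(A)$ and $\omega_{L'}$.

\section{Hodge theory in families}
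In this section $S$ is of finite type over $\C$, possibly non-reduced, and $L$ has connected fibres. All groups are regarded as sheaves on analytic spaces over $S^{\rm an}$. In particular $F$ is locally the union of the analytifications of the finite schemes in \ref{cartier}.

\subsection{Sharp envelope}
Using $\exp\colon\Lie G\to G$, put
\[V=\Lie G\supset V^1=\Lie L,\qquad H=F\times_GV\supset W=\ker(V^1\to L).\]
Let $T_{\oint}(M)$ denote these data together with the projection $v\colon H\to V$. When $L$ degenerates the rank of $W$ jumps, and the formula of \cite{BB} for the sharp envelope has to be recast.

Put $\bar H=H/W$. Suppose that the $\cO_{S^{\rm an}}$-module $\mathcal{H}om(\bar H,\G_a)$ is locally free of finite rank, and let $\bar H_\cO$ be its dual. The evaluation map $\bar H\to\bar H_\cO$ is then universal among homomorphisms to vector bundles, so $v$ induces a linear map $\bar H_\cO\to V/V^1$. The \emph{sharp envelope} $T_{\oint}(M)^\sharp$ is obtained by replacing $V$ with
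\[V^\sharp=V\times_{V/V^1}\bar H_\cO,\]
$V^1$ with its inverse image, and $v$ with the natural map $H\to V^\sharp$.

For $S=\Spec\C$ we have $H=H^0\times H_\Z$ and $\bar H_\cO=\Lie H^0\oplus H_\C/W_\C$. Also $W_\C\cong V^1/V^0$, where $V^0$ is the additive part. Hence $V^\sharp=V\times_{V/V^0}(\Lie H^0\oplus H_\C)$, which is the envelope of \cite[\S4.4]{BB}.

\begin{thm}\label{hodge}
The module $\mathcal{H}om(\bar H,\G_a)$ is locally free of finite rank, and there is a functorial isomorphism $T_{\oint}(M^\sharp)\cong T_{\oint}(M)^\sharp$.
\end{thm}
\begin{proof}
The exponential of $G^\sharp$ is the identity on $\omega_{G'}$. Hence $\Lie G^\sharp=G^\sharp\times_GV$, and $M^\sharp$ has the same $H$ and $W$ as $M$.

The map $V^1\to L$ is a surjective local isomorphism, so $\bar H=F\times_A\Lie A$. This is the group $H$ of $M_A$, and so also of $M_A^\sharp$. We obtain a map $e\colon\bar H\to T_\sharp(M_A)$. By \eqref{dlog} it gives a morphism from $0\to H_1(A,\Z)\to\bar H\to F\to0$ to
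\[0\to T_\dR(A)\to T_\sharp(M_A)\to\omega_{L'}\to0,\]
equal to $-\dlog$ on the right. So composition with $e$ maps the linear dual of the second sequence to
\[0\to\mathcal{H}om(F,\G_a)\to\mathcal{H}om(\bar H,\G_a)\to\mathcal{H}om(H_1(A,\Z),\G_a).\]
The right-hand map is a map of vector bundles which is bijective on fibres \cite[10.1.8]{D}, hence bijective.

For the left-hand map let $S=\Spec R$. The pro-module $(B_n)$ of \ref{cartier} is a direct summand of $(R^n)$. Therefore the functions on $F$ over an open set $U\subset S^{\rm an}$ are $\Hom_R(\cO(L'),\cO(U))$, and likewise for $F\times F$. As in \ref{cartier}, the additive ones are $\Hom_R(\omega_{L'},\cO(U))$. So the left-hand map is bijective too.

It follows that $e$ identifies $\bar H_\cO$ with $T_\sharp(M_A)$, compatibly with the maps to $V/V^1=\Lie A$. By \ref{structure}(ii) this identifies $V^\sharp$ with $T_\sharp(M)$, compatibly with the maps from $H$.
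\end{proof}

\section{Duality}
\subsection{The canonical connection}
Let $S$ again be arbitrary, and let $\cP^\sharp$ be the pull-back of $\cP$ to $G^\sharp\times G'^\sharp$. The forms $\eta_x$, for $x\in G^\sharp$, give a connection on $\cP^\sharp$ in the direction of $G'^\sharp$. The forms $\eta_y$, for $y\in G'^\sharp$, give one in the direction of $G^\sharp$. Following \cite[10.2.7]{D} and \cite[\S5.2]{BB}, let $\nabla^\sharp$ be their sum. For $t\in T_\sharp(M)$ and $t'\in T_\sharp(M^*)$, let $\Phi(t,t')$ be the value of its curvature on the tangent vectors $(t,0)$, $(0,t')$ at the origin.

The next lemma is the analogue of Coleman's description of the pairing for abelian schemes \cite{Co}. A bar denotes the image of $t$ in $\Lie G$, or of $t'$ in $\Lie G'$.

\begin{lemma}\label{coleman}
Let $(E,\sigma,\eta)$ be the $\natural$-extension of $M$ over $S[\eps]$ given by the point $\eps t'$ of $G'^\sharp$. Put $\beta=-\Phi(-,t')\in\omega_{G^\sharp}$. There is a homomorphism $s\colon G^\sharp_{S[\eps]}\to E$ lifting $\rho$ such that
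\[s\iota^\sharp=\sigma,\qquad s^*\eta=\eps\beta,\qquad s(w)=1-\eps w(\bar t')=1+\eps\beta(w)\quad(w\in\omega_{G'}).\]
If $\bar t'=0$, then $s$ is the unit section.
\end{lemma}
\begin{proof}
For $x\in G^\sharp$ let $s(x)$ be the point $\eps\,s_{\eta_x}(\bar t')$ of $\cP_{\rho(x)}$. It lies over $(\rho(x),\eps\bar t')$, hence in $E$. It is additive in $x$, since the law of $G^\sharp$ is the Baer sum. The description of $\eta_x$ for $x=\iota^\sharp(c)$ gives $s\iota^\sharp=\sigma$. For $x=w$ we have $\eta_x=dz/z+w$, so $s(w)=1-\eps w(\bar t')$. The invariant form $s^*\eta$ vanishes modulo $\eps$. Write it as $\eps\beta_1$; then $\beta_1(w)=-w(\bar t')$.

By construction, $s$ is obtained from the unit section of $\cP^\sharp$ over $G^\sharp\times0$ by parallel transport along $t'$. Near the origin, choose a section of $\cP^\sharp$ which is given by this parallel transport on the first infinitesimal neighbourhood of $G^\sharp\times0$. Write the connection form as $a+b$, according to the two factors. Along $G^\sharp\times0$ the form $b$ vanishes, and the derivative of $a$ in the direction $t'$ is $\beta_1$. Therefore $\Phi(t,t')=-\beta_1(t)$, that is, $\beta_1=\beta$.
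\end{proof}

\subsection{The perfect pairing}
\begin{thm}\label{duality}
For every $1$-motive $M$ over a scheme $S$, the pairing
\[\Phi\colon T_\sharp(M)\otimes T_\sharp(M^*)\to\cO_S\]
is perfect and commutes with base change. For $w\in\omega_{G'}$ and $w'\in\omega_G$ one has
\[\Phi(w,t')=w(\bar t'),\qquad\Phi(t,w')=-w'(\bar t).\]
The two Hodge filtrations are exact annihilators of each other, and so are $W_{-2}$ and $W_{-1}$.
\end{thm}
\begin{proof}
The first formula is in \ref{coleman}. For $t'=w'$ the extension $E$ is trivial, $\eta=dz/z+\eps w'$ and $s$ is the unit section; this gives the second. As in \cite{Be} and \cite{BB}, it follows that $\Phi$ maps $0\to\omega_{G'}\to T_\sharp(M)\to\Lie G\to0$ to the dual of the same sequence for $M^*$, isomorphically at both ends. So $\Phi$ is perfect and the Hodge filtrations are exact annihilators. Finally $s|_L=\sigma|_L$ shows that $\beta|_L$ is the image of $t'$ in $T_\sharp(M^*)/W_{-1}=\omega_L$. This gives the last assertion.
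\end{proof}

The pairing is also functorial in $M$; this is the case $I=0$ of \ref{adjoint} below.

\section{Sharp crystalline realization}
In \S\S\ref{s:lift}--\ref{s:def} the ideal $I$ of $S_0\subset S$ carries divided powers which are, locally on $S$, nilpotent. In \S\S\ref{s:lift}--\ref{s:adj} we take $S=\Spec R$. For a vector bundle $V$ and a smooth group $H$, an \emph{exponential} $V\to H$ is a homomorphism $\exp\lambda$ with $\lambda\colon V\to I\Lie H$ linear; see \S\ref{s:exp}.

\subsection{Lifting homomorphisms}\label{s:lift}
The idea of normalizing a lifting by an exponential condition is that of Grothendieck and Messing \cite[IV.2.2]{Me}. Here one must also prescribe the lifting on $\Lambda$.

\begin{propose}\label{key}
Let $M$ be a $1$-motive and $H$ a smooth group scheme over $S$. Let $h_0\colon G_0^\sharp\to H_0$ be a homomorphism. Let $h_\Lambda\colon\Lambda\to H$ and $h_\omega\colon\omega_{G'}\to H$ be homomorphisms lifting its restrictions. Then $h_0$ lifts to a unique homomorphism $h\colon G^\sharp\to H$ such that $h\iota^\sharp=h_\Lambda$ and $h|_{\omega_{G'}}-h_\omega$ is an exponential.
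\end{propose}
\begin{proof}
Put $N=I\Lie H$. On a flat $S$-scheme, $\exp$ identifies the maps to $N$ with the maps to $H$ which are trivial modulo $I$.

\emph{Uniqueness.} The difference of two solutions is $\exp\xi$, where $\xi\colon G^\sharp\to N$ is a homomorphism which kills $L$ and is linear on $\omega_{G'}$. By \ref{structure}(iii) the difference is $\exp(\mu)\circ r$ with $\mu$ linear. It vanishes on $F$, so $\mu=0$ by \eqref{dlog} and \ref{expF}.

\emph{Existence.} The map $G^\sharp\to A$ is a torsor under $Q=L\times\omega_{G'}$, and $Q$ maps to $H$ by $h_\Lambda|_L+h_\omega$. For $U$ \'etale over $A$, consider the $Q$-equivariant morphisms of schemes $G^\sharp\times_AU\to H$ which lift $h_0$. If $U$ is affine and the torsor has a section over $U$, they exist because $H$ is smooth. Two of them differ by a map $U\to H$ which is trivial modulo $I$. So they form a torsor under $\cO_A\otimes N$, with a class $o(h_\omega)\in H^1(A,\cO_A\otimes N)$.

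Let $\lambda\colon\omega_{G'}\to N$ be linear. Consider the $L$-invariant maps $\xi\colon G^\sharp\times_AU\to N$ with $\xi(x+w)=\xi(x)+\lambda(w)$. By \ref{structure}(i) they form a torsor whose class is, up to sign, the image of $\lambda|_{\omega_{A'}}$ under \eqref{univ}. Adding $\exp\xi$ turns an equivariant lifting for $h_\omega$ into one for $h_\omega+\exp\lambda$. So this class is $o(h_\omega+\exp\lambda)-o(h_\omega)$. Since $\omega_{A'}$ is a direct summand of $\omega_{G'}$, we can choose $\lambda$ with $o(h_\omega+\exp\lambda)=0$.

We obtain a global equivariant lifting $h$. Subtracting a constant, we may assume $h(0)=0$. The map $h(x+y)-h(x)-h(y)$ descends to $A\times A$ and is trivial modulo $I$. It is therefore the exponential of an element of $H^0(A\times A,\cO\otimes N)=N$, and evaluation at $0$ shows that it vanishes. Thus $h$ is a homomorphism, and it has the required restrictions to $L$ and $\omega_{G'}$.

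Finally, \eqref{dlog} and \ref{expF} give a linear $\mu\colon\omega_{L'}\to N$ with $h_\Lambda|_F-hu^\sharp=\exp(\mu)\circ ru^\sharp$. Replace $h$ by $h+\exp(\mu)\circ r$.
\end{proof}

Let $M_1,M_2$ be $1$-motives over $S$, and $f\colon\bM_1\to\bM_2$ a morphism of the associated framed $1$-motives. Choose a linear map $\ell\colon\omega_{G_1'}\to\omega_{G_2'}$ lifting the one induced by $f_0$. By \ref{key} there is a unique lifting $f^\dag\colon G_1^\sharp\to G_2^\sharp$ of $f_0^\sharp$ with
\begin{equation}\label{char}
f^\dag\iota_1^\sharp=\iota_2^\sharp f_\Lambda,\qquad f^\dag|_{\omega_{G_1'}}=\ell+\exp\lambda
\end{equation}
for some linear $\lambda\colon\omega_{G'_1}\to I\,T_\sharp(M_2)$. It does not depend on $\ell$, since two choices differ by an exponential. We put $T_\dag(f)=\Lie f^\dag$.

\begin{lemma}\label{functor}
The rule $f\mapsto f^\dag$ respects sums, composition, and base change along divided power morphisms. If $f$ comes from a morphism $M_1\to M_2$, then $f^\dag=f^\sharp$.
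\end{lemma}
\begin{proof}
All assertions follow from uniqueness. For composition, note that
\[g^\dag\circ(\ell_f+\exp\lambda_f)=\ell_g\ell_f+\exp\bigl(\lambda_g\ell_f+T_\dag(g)\lambda_f\bigr).\qedhere\]
\end{proof}

\subsection{Compatibility with duality}\label{s:adj}
We first describe the inverse of $\Phi$. Let $R'$ be any $R$-algebra and $I'\subset R'$ any ideal with nilpotent divided powers. For $\beta\in I'\otimes\omega_{G^\sharp}$ consider the quotient
\[(\G_m\times G^\sharp)_{R'}\big/\{(\exp(-\beta(w)),w):w\in\omega_{G'}\}.\]
It is an extension of $G_{R'}$ by $\G_m$, marked by $(1,\iota^\sharp)$, and the form $dz/z+\beta$ descends to it. This defines a point $\Theta(\beta)\in G'^\sharp(R')$, which is additive in $\beta$ and trivial modulo $I'$.

\begin{lemma}\label{theta}
There is a linear map $\theta\colon\omega_{G^\sharp}\to T_\sharp(M^*)$ with $\Theta(\beta)=\exp(\theta\beta)$ for all $R'$, $I'$ and $\beta$. It satisfies $\Phi(t,\theta\beta)=-\beta(t)$.
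\end{lemma}
\begin{proof}
The first assertion is \ref{linear} applied to $\exp^{-1}\circ\Theta$. For the second, by \ref{duality} we may write $\beta=-\Phi(-,t')$. Take $R'=R[\eps]$ and $I'=(\eps)$, with trivial divided powers. With $s$ as in \ref{coleman}, the map $(z,x)\mapsto z\,s(x)$ identifies $\Theta(\eps\beta)$ with $\eps t'$. So $\theta\beta=t'$.
\end{proof}

\begin{propose}\label{adjoint}
Let $f\colon\bM_1\to\bM_2$ be as above, with dual $f'$. For $t\in T_\sharp(M_1)$ and $t'\in T_\sharp(M_2^*)$,
\[\Phi(T_\dag(f)t,t')=\Phi(t,T_\dag(f')t').\]
\end{propose}
\begin{proof}
Put $h=f^\dag$, with $\ell,\lambda$ as in \eqref{char}, and put $\bar\lambda=\Lie(\rho_2)\lambda$. Then $\rho_2h=\exp\bar\lambda$ on $\omega_{G_1'}$. We construct a transpose $h^t\colon G_2'^\sharp\to G_1'^\sharp$ by pulling back $\natural$-extensions, in the spirit of \cite[II, \S1]{MM}, and show that $h^t=f'^\dag$.

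Let $y=(E,\sigma,\eta)$ be a $\natural$-extension of $M_2$ over some $R$-algebra. Let $\tilde E$ be the pull-back of $E$ along $\rho_2h\colon G_1^\sharp\to G_2$. Define
\[j\colon\omega_{G_1'}\to\tilde E,\qquad j(w)=(\exp(s_\eta\bar\lambda w),w).\]
The pull-back of $\eta$ vanishes on $j(\omega_{G'_1})$. Hence it descends to $\tilde E/j(\omega_{G_1'})$, which is an extension of $G_1$ by $\G_m$, marked by $(\sigma f_\Lambda,\iota_1^\sharp)$. Let $h^t(y)$ be this $\natural$-extension. By functoriality of $\exp$, the construction respects base change and Baer sums. So $h^t$ is a homomorphism. Modulo $I$ it is pull-back along $f_0$, that is, $f_0'^\sharp$.

Suppose that $\rho_2$ lifts to a homomorphism $s\colon G_2^\sharp\to E$, and put $\alpha=s^*\eta$. Then $sh$ identifies $\tilde E$ with $\G_m\times G_1^\sharp$, and the form becomes $dz/z+h^*\alpha$. We have $sh(w)=s(\ell w)\exp(\Lie(s)\lambda w)$ and $\Lie(s)-s_\eta\Lie(\rho_2)=\alpha$. So in these coordinates
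\begin{equation}\label{j}
j(w)=\bigl(s(\ell w)^{-1}\exp(-\alpha\lambda w),\,w\bigr).
\end{equation}
We apply this in three cases.

(a) Let $y$ be the image of $c\in\Lambda_2'=\Lambda_2^*$. Then $E$ is trivial; take $s=(1,\rho_2)$. We get $\alpha=0$ and $j(w)=(1,w)$. So $h^t(y)$ is the image of $c\circ f_\Lambda$.

(b) Let $y=w'$ be the universal point of the vector group $\omega_{G_2}$. Its coordinate ring is flat over $R$, so the divided powers extend to it. Take again $s=(1,\rho_2)$, so that $\alpha=\rho_2^*w'$. Choose a linear lifting $\ell'\colon\omega_{G_2}\to\omega_{G_1}$ of pull-back along $f_0$. Then $h^*\rho_2^*=\rho_1^*\ell'+\nu$, with $\nu\colon\omega_{G_2}\to I\omega_{G_1^\sharp}$ linear. On $\omega_{G_1'}$ we have $\alpha\lambda=\nu(w')$. Hence \eqref{j} and \ref{theta} give
\[h^t(w')=\ell'w'+\Theta(\nu w')=\ell'w'+\exp(\theta\nu w').\]
By (a) and (b), $h^t$ satisfies the conditions \eqref{char} for $f'$. Thus $h^t=f'^\dag$.

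(c) Let $y=\eps t'$, and take $s$ and $\beta=-\Phi(-,t')$ from \ref{coleman}. Then $\alpha=\eps\beta$, and the marking becomes $(1,\iota_1^\sharp)$. Since $\Lie h=\ell+\lambda$ on $\omega_{G_1'}$, formula \eqref{j} reads $j(w)=(1-\eps(h^*\beta)(w),w)$. So $h^t(\eps t')=\Theta(\eps h^*\beta)$, that is, $T_\dag(f')t'=\theta(h^*\beta)$. By \ref{theta},
\[\Phi(t,T_\dag(f')t')=-\beta(T_\dag(f)t)=\Phi(T_\dag(f)t,t').\qedhere\]
\end{proof}

\subsection{The comparison theorem}
\begin{thm}\label{crys}
There is an additive functor $\bM\mapsto\bM^\dag=[F\to G^\dag]$ on framed $1$-motives, with $G^\dag$ a smooth $S$-group scheme, which has the following properties. Put $T_\dag(\bM)=\Lie G^\dag$.
\begin{enumerate}
\item[(i)] It commutes with base change along divided power morphisms, and $\bM^\dag|_{S_0}=M_0^\sharp$.
\item[(ii)] For every lifting $M$ of $\bM$ there are functorial isomorphisms
\[\bM^\dag\cong M^\sharp,\qquad T_\dag(\bM)\cong T_\sharp(M).\]
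\item[(iii)] There is a functorial perfect pairing $T_\dag(\bM)\otimes T_\dag(\bM^*)\to\cO_S$, which (ii) identifies with $\Phi$ for every lifting.
\end{enumerate}
\end{thm}
\begin{proof}
Locally on $S$ a lifting exists, by \ref{liftM}. For two liftings $M_1,M_2$, the identity of $\bM$ gives a map $\mathrm{id}^\dag\colon M_1^\sharp\to M_2^\sharp$. By \ref{functor} these maps are isomorphisms and satisfy the cocycle condition. So the local sharp extensions glue, and so do the maps $f^\dag$. This proves (i) and (ii). By \ref{adjoint} the local pairings glue and are functorial. They are perfect by \ref{duality}.
\end{proof}

We call $T_\dag$ the \emph{sharp crystalline realization}. Tori and their homomorphisms lift uniquely, so for Deligne $1$-motives the frame is no extra datum. For that case of (i) and (ii) see \cite{AB}.

\subsection{Deformations}\label{s:def}
Consider pairs $(\bM,\Fil)$, where $\Fil\subset T_\dag(\bM)$ is a subbundle lifting the Hodge filtration of $T_\sharp(M_0)$. Morphisms of pairs are morphisms of framed $1$-motives which respect $\Fil$.

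\begin{thm}\label{GM}
The functor $M\mapsto(\bM,\omega_{G'})$ is an equivalence from the category of $1$-motives over $S$ to the category of such pairs.
\end{thm}
\begin{proof}
Both categories glue in the Zariski topology, so we may assume that $S$ is affine. A morphism $f\colon M_1\to M_2$ is determined by $f_F$ and $f^\sharp=f^\dag$. So the functor is faithful.

Let $f\colon\bM_1\to\bM_2$ respect the filtrations. On $\omega_{G_1'}$ we have $\rho_2f^\dag=\exp\bar\lambda$, and the derivative $\bar\lambda$ of this map vanishes by hypothesis. So $\rho_2f^\dag$ factors through $G_1$. The resulting map $G_1\to G_2$ lifts $f_0$ and is compatible with $f_\Lambda$. So the functor is full.

Given $(\bM,\Fil)$, choose a lifting $M$. Then $\Fil\subset T_\sharp(M)$ is the image of $w\mapsto w+\lambda w$, for some linear $\lambda\colon\omega_{G'}\to I\,T_\sharp(M)$. Put $j(w)=w+\exp(\lambda w)$. The homomorphism $L\times\omega_{G'}\to G^\sharp$, $(l,w)\mapsto l+j(w)$, is a closed immersion, since it is one modulo $I$. The quotients
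\[G_1=G^\sharp/j(\omega_{G'}),\qquad A_1=G_1/L\]
are smooth algebraic spaces with reductions $G_0$ and $A_0$. Hence they are schemes, and $A_1$ is an abelian scheme. So $M_1=[F\to G_1]$ is another lifting of $\bM$.

Let $q\colon G^\sharp\to G_1$ be the projection. On $\omega_{G'}$ it equals $\exp(-\Lie(q)\lambda)$. Thus $q$ and $\rho_1\circ\mathrm{id}^\dag$ both lift $\rho_0$, agree on $\Lambda$, and are exponentials on $\omega_{G'}$. By \ref{key} they are equal. So $T_\dag(\mathrm{id})$ carries $\Fil=\ker\Lie(q)$ onto the Hodge filtration of $M_1$.
\end{proof}

In particular, if $S$ is affine and $I^2=0$, the isomorphism classes of liftings of $\bM$ form a torsor under $I\otimes\Lie G_0\otimes\Lie G_0'$.

\subsection{The $p$-adic realization}
Let $R$ be a $p$-adically complete ring without $p$-torsion, and let $S_0=\Spec R/p$. A frame, or a $1$-motive, over $\Spf R$ is a compatible system of such over the rings $R/p^n$. By \ref{witt}, every free $1$-motive over a perfect field $k$ has a frame over $W(k)$.

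\begin{cor}\label{padic}
For every prime $p$ there is an additive functor $T_\dag$ from $1$-motives over $R/p$, framed over $\Spf R$, to finite projective $R$-modules. It satisfies $T_\dag(\bM)/p=T_\sharp(M_0)$ and carries a functorial perfect pairing $T_\dag(\bM)\otimes T_\dag(\bM^*)\to R$. Every $\bM$ has a lifting $M$ over $\Spf R$. For each lifting, $T_\dag(\bM)\cong T_\sharp(M)$, functorially and compatibly with the pairings.
\end{cor}
\begin{proof}
Liftings exist by \ref{liftM}. For $p>2$ the divided powers on $(p)\subset R/p^n$ are nilpotent, and we take the limit in \ref{crys}.

For $p=2$ this argument applies to the ideal $(4)$. To pass to $(2)$ we use the device, familiar from \cite[\S1]{Ka}, of lifting a multiple of a morphism. Let $M_1,M_2$ be $1$-motives over $\Spf R$, and let $f$ be a framed morphism between their reductions modulo $2$. Give $(2)\subset R/4$ the trivial divided powers, and let $\tau$ be the resulting map $T_\dag(f)$ over $R/4$. Since $\tau$ respects the Hodge filtrations modulo $2$, the map $2\tau$ respects them. By \ref{GM}, $2f$ lifts uniquely to a morphism $g(f)$ over $R/4$. We frame it over $\Spf R$ by $2f_\Lambda$.

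Now $T_\dag(g(f))\colon T_\sharp(M_1)\to T_\sharp(M_2)$ is defined over $R$ and is congruent to $2\tau$ modulo $4$. Put $T_\dag(f)=\frac12T_\dag(g(f))$. This lifts $T_\sharp(f_0)$, and equals $T_\sharp(f)$ if $f$ lifts. By uniqueness, $g$ is additive, commutes with duals, and satisfies $g(f_2)g(f_1)=2g(f_2f_1)$. As $R$ has no $2$-torsion, $T_\dag$ respects sums, composition and the pairings. We conclude as in \ref{crys}.
\end{proof}

\section{Obstructions in positive characteristic}
In this section $k$ is a field, and all $1$-motives over $k$ are free.

\subsection{Frames are necessary}
\begin{thm}\label{nolift}
Let $k$ have characteristic $p>0$. There is no additive functor $\Psi$ from $1$-motives over $k$ to abelian groups such that $\Psi/p\Psi\cong T_\sharp$ and $\Psi(B)$ has no $p$-torsion for elliptic curves $B$.
\end{thm}
\begin{proof}
Let $B$ be a supersingular elliptic curve defined over $\mathbb F_p$, so that $\alpha_p\subset B$. Put $G=(B\times\G_a)/\alpha_p$, for the diagonal embedding. It is an extension of $A=B/\alpha_p$ by $L=\G_a$. The map $\varphi\colon G\to\G_a$, $(b,x)\mapsto x^p$, is surjective with kernel $B$, hence smooth. So $\varphi^*dx\ne0$. This form vanishes on $L$, and therefore lies in $\omega_A$.

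Let $M=[\G_a^*\to A']$ be the dual of $G$, and $M_1=[\G_a^*\to0]$ the dual of $\G_a$. Let $g\colon M_1\to M$ be dual to $\varphi$, and let $i\colon A'\to M$ be the inclusion. The map $T_\sharp(i)$ is injective, and its image contains $T_\sharp(g)(dx)=\varphi^*dx\ne0$. As $p$ kills $\G_a^*$, multiplication by $p$ on $A'$ extends to $q\colon M\to A'$, with
\[qi=p,\qquad iq=p,\qquad qg=0.\]
The second relation gives $T_\sharp(q)=0$.

Suppose that $\Psi$ exists. Then there are $x\in\Psi(M_1)$, $y\in\Psi(A')\setminus p\Psi(A')$ and $m\in\Psi(M)$ with $iy=gx+pm$. Applying $q$ gives $py=p\,qm$, so $y=qm$. But $qm\in p\Psi(A')$ because $T_\sharp(q)=0$. This is a contradiction.
\end{proof}

\begin{remark}
Frames cannot be replaced by their Lie algebras in \ref{crys}. Let $G$ be a non-trivial extension of an ordinary elliptic curve $A$ by $\G_a$, framed trivially over $k[\eps]$. Let $f$ be the identity of $G$, framed by $x\mapsto x+\eps x^p$; this map is the identity on $\Lie\G_a$. It changes the class of $G_{k[\eps]}$, since Frobenius is injective on $H^1(A,\cO_A)$. So $f$ does not lift to $G_{k[\eps]}$, and $T_\dag(f)\ne\mathrm{id}$ by \ref{GM}.
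\end{remark}

\subsection{Exact sequences}
As in \cite[\S1.3]{BB}, a sequence $0\to M_1\to M_2\to M_3\to0$ is \emph{strongly exact} if the sequences of the groups $G_i$ and of the formal groups $F_i$ are exact. The second condition means that $0\to L_3'\to L_2'\to L_1'\to0$ is exact.

\begin{propose}\label{exact}
For a strongly exact sequence, $K=\ker(A_1\to A_2)$ is finite. The sequence $0\to T_\sharp(M_1)\to T_\sharp(M_2)\to T_\sharp(M_3)\to0$ is exact if and only if $K$ is of multiplicative type.
\end{propose}
\begin{proof}
The complex $G_\bullet$ is exact, so $H^i(A_\bullet)\cong H^{i+1}(L_\bullet)$. These groups are proper and affine, hence finite. Moreover $H^3(L_\bullet)$ is smooth and connected, hence zero. So $K$ is finite and $0\to A_1/K\to A_2\to A_3\to0$ is exact. The dual sequence of abelian varieties is then exact as well.

The functor $T_\sharp$ has a filtration with graded pieces $\omega_{A'}$, $\omega_{L'}$ and $\Lie G$. The last two are exact on our sequence, by smoothness. So $T_\sharp$ is exact on it if and only if $\omega_{A_1'}\to\omega_{(A_1/K)'}$ is bijective. This means that the kernel $K^*$ of $(A_1/K)'\to A_1'$ is \'etale.
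\end{proof}

In characteristic zero the condition always holds, in accordance with \cite[\S3.2]{BB}. In characteristic $p$ no other finite-dimensional realization is exact either.

\begin{thm}\label{noexact}
Let $k$ have characteristic $p>0$. Let $\Psi$ be a functor from $1$-motives over $k$ to $k$-vector spaces which is right exact on strongly exact sequences and restricts to $T_\dR$ on abelian varieties. Then $\Psi(\G_a)$ is infinite-dimensional.
\end{thm}
\begin{proof}
Let $K\subset\G_a$ be the kernel of $x\mapsto x^{p^n}-x$. Over a finite separable extension $k'$ it becomes $(\Z/p)^n$ and embeds into a power of an ordinary elliptic curve. By Weil restriction it embeds into an abelian variety $B$ over $k$. The group $G=(B\times\G_a)/K$ sits in two strongly exact sequences
\[0\to\G_a\to G\to B/K\to0,\qquad0\to B\to G\to\G_a\to0.\]
By the second, $\Psi(\G_a)$ is the cokernel of $\Psi(B)\to\Psi(G)$. By the first, it surjects onto the cokernel of $T_\dR(B)\to T_\dR(B/K)$. The isogeny $B\to B/K$ is \'etale, so this is the cokernel of $\omega_{B'}\to\omega_{(B/K)'}$. That cokernel is the cotangent space of $K^*$, which has dimension $n$. Since $n$ is arbitrary, the theorem follows.
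\end{proof}

Reducing modulo $p$, we see that for perfect $k$ the crystalline realization of abelian varieties has no exact extension with values in finitely generated $W(k)$-modules.

\section{Sharp cohomology of curves}\label{curves}
\subsection{Curves with modulus}
Let $\pi\colon X\to S$ be a smooth proper curve with geometrically connected fibres. Let $Y,Z$ be disjoint relative effective Cartier divisors of positive degree. Their points may collide, with any multiplicities. Let $J_Y$ be the group of line bundles of degree zero trivialized on $Y$. It is an extension of the Jacobian $J$ by the linear group $L_Y=(\Res_{Y/S}\G_m)/\G_m$.

\'Etale locally, choose a section $x_0$ of $X-Z$. Let $a\colon X-Z\to J_Z$ be the map $x\mapsto\cO(x-x_0)$. Its composite with $J_Z\to J$ extends to $X$, and pull-back along this extension identifies $J'$ with $J$. The dual of $[0\to J_Z]$ is $[L_Z^*\to J']$. The extension of $J$ attached to a point of $L_Z^*$ is trivialized over $J_Z$. So its pull-back to $X$ is trivialized over $X-Z$, and in particular over $Y$. This defines a free $1$-motive
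\[M(X,Y,Z)=[L_Z^*\to J_Y],\qquad G'=J_Z.\]
A change of $x_0$ translates $a$, which does not change this $1$-motive. So it is defined over $S$.

\begin{propose}
There is a natural isomorphism
\[T_\sharp(M(X,Y,Z))\cong\mathbb R^1\pi_*\bigl[\cO_X(-Y)\xrightarrow{d}\Omega^1_{X/S}(Z)\bigr].\]
\end{propose}
\begin{proof}
We have $\Lie J_Z=R^1\pi_*\cO(-Z)$. The derivative of $a$ at $x$ is, up to sign, the coboundary map on $\cO(x)|_x$, whose Serre dual is evaluation at $x$. So $a^*$ identifies $\omega_{J_Z}$ with $\pi_*\Omega^1_{X/S}(Z)$.

A point of $G^\sharp$ is a point of $J_Y$ together with a form $\eta$ on the associated extension of $J_Z$. Locally $\eta$ is the sum of a form coming from the extension of $J$ and an element of $\omega_{J_Z}$. So $a^*\eta$ is a connection on the line bundle, with poles bounded by $Z$. This maps $G^\sharp$ to the group of line bundles of degree zero with a trivialization on $Y$ and such a connection. Both groups are extensions of $J_Y$ by $\pi_*\Omega^1_{X/S}(Z)$, so the map is an isomorphism. \v Cech cocycles over $S[\eps]$ identify the Lie algebra of the second group with the stated hypercohomology.
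\end{proof}

For fields of characteristic zero compare \cite{IY1}. The frame $(L_Y,L_Z)$ involves only the finite $S$-schemes $Y$ and $Z$, and not their embeddings into $X$. So in the situation of \ref{crys} or \ref{padic} the hypercohomology above depends only on $(X_0,Y_0,Z_0)$ and on the liftings of $Y_0,Z_0$ as abstract finite schemes. It is the sharp crystalline $H^1$ of these data.

\appendix
\section{Linear groups and exponentials}
Here $S=\Spec R$, the group $L$ is linear, $C=\cO(L)$ and $F=L^*$. The module $C$ is countably generated, and it is projective since projectivity is local \cite[II, 3.1]{RG}.

\subsection{Cartier duals}
The first lemma is known; see \cite{AM} for a more general statement and its history. We include a proof to fix the formulas.

\begin{lemma}\label{cartier}
One has $F=\varinjlim\Spec B_n$ for a tower of surjections of finite $R$-algebras. As a pro-module, $(B_n)$ is a direct summand of $(R^n)$. For every $R$-module $N$,
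\[\varinjlim\Hom_R(B_n,N)=C\otimes N,\qquad\varprojlim B_n\otimes N=\Hom_R(C,N).\]
Moreover $F^*=L$, and composition with $\dlog\colon F\to\omega_L$ is a bijection $\Hom_R(\omega_L,N)\to\Hom(F,N)$.
\end{lemma}
\begin{proof}
Write $C$ as a summand of a free module of countable rank. This gives generators $e_i$ of $C$ and elements $\phi_i$ of the algebra $B=\Hom_R(C,R)$ with $x=\sum\phi_i(x)e_i$. The algebra $B$ acts on $C$, and $\Delta x=\sum(\phi_i\cdot x)\otimes e_i$ is a finite sum. So $B\cdot x$ is a finitely generated $R$-module. The annihilator of $x$ is the orthogonal of $B\cdot x$. Hence the annihilators $J_n$ of $\{e_1,\dots,e_n\}$ are ideals which define the topology of pointwise convergence on $B$.

Put $B_n=B/J_n$. The topological module $B$ is a summand of $R^{\mathbb N}$. This gives the assertion on pro-modules, the finiteness of $B_n$, and the two formulas. A continuous linear map $B\to R'$ is an algebra map exactly when the corresponding element of $C\otimes R'$ is group-like. So $F=\varinjlim\Spec B_n$.

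Apply the second formula also to $F\times F=(L\times L)^*$. It shows that a linear map on $C$ defines a character of $F$ exactly when it is an algebra map. It defines an additive function on $F$ exactly when it is a derivation at the origin. This proves the last two assertions.
\end{proof}

The next proof uses the linear duality argument of \cite[\S2]{AM}.

\begin{lemma}\label{ext}
The sheaf of splittings of an extension of $F$ by $\G_m$ is an $L$-torsor.
\end{lemma}
\begin{proof}
The extension gives a line bundle $P$ on $F$, that is, compatible invertible $B_n$-modules $P_n$. Consider the $B$-modules in which every element is killed by some $J_n$. Twisting the $J_n$-torsion by $P_n^{-1}$, for all $n$, is an auto-equivalence of this category. It takes $C\otimes N$ to $\varinjlim\Hom_R(P_n,N)$. So the latter functor of $N$ is exact and faithful and commutes with direct sums. It is therefore $D\otimes N$ for a faithfully flat module $D$.

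By Yoneda's lemma, $\varprojlim P_n\otimes N=\Hom_R(D,N)$. Using this twice, we see that the sections of $(P\boxtimes P)\otimes N$ on $F\times F$ are $\Hom_R(D\otimes D,N)$. Pull-back along the addition and the zero section of $F$ thus makes $D$ a commutative $R$-algebra. Algebra maps $D\to R'$ are the sections $s$ of $P$ over $F_{R'}$ with $s(0)=1$ and $s(x+y)=s(x)s(y)$. These are nowhere zero, so they are the splittings. Hence the sheaf of splittings is represented by the faithfully flat scheme $\Spec D$. It is a pseudo-torsor under the smooth group $F^*=L$, so it is a smooth $L$-torsor.
\end{proof}

\begin{lemma}\label{smooth}
Let $S_0\subset S$ be defined by an ideal $I$ with $I^2=0$, and let $H$ be a smooth $S$-group scheme. Composition with $\dlog$ gives an exact sequence
\[0\to\Hom_R(\omega_L,I\Lie H)\to\Hom(F,H)\to\Hom(F_0,H_0)\to0.\]
\end{lemma}
\begin{proof}
Put $N=I\Lie H$. By \ref{cartier}, applied to $R$ and $R/I$, we have $\varprojlim IB_n=\Hom_R(C,I)$. So the morphisms of functors $F^m\to H$ which are trivial modulo $I$ are given by $\Hom_R(C^{\otimes m},N)$. For $m=1$ the homomorphisms among them are the derivations at the origin. This identifies the kernel.

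Let $h_0\colon F_0\to H_0$ be a homomorphism. A lifting over $\Spec B_n$ glues with $h_0$ to a map on the union of $\Spec B_n$ and $\Spec B_{n+1}/IB_{n+1}$. This map extends to $\Spec B_{n+1}$, because $H$ is smooth. So $h_0$ lifts to a morphism of functors $h$, and we may assume $h(0)=0$.

Then $h(x+y)-h(x)-h(y)$ is given by a normalized symmetric Hochschild $2$-cocycle $C\otimes C\to N$, where $C$ acts on $N$ through the origin. It defines a commutative square-zero extension of the $R$-algebra $C$ by $N$. This extension splits, since $C$ is smooth. So the cocycle is a coboundary, and $h$ can be corrected to a homomorphism.
\end{proof}

\subsection{Exponentials}\label{s:exp}
Let $I\subset R$ have nilpotent divided powers $\gamma_n$, so that $I^{[n]}=0$ for large $n$. We recall the exponential of \cite[III]{Me}. Let $R'$ be any $R$-algebra and $H$ a smooth $R'$-group scheme. For $a\in I$ and an invariant derivation $x\in\Lie H$, the rule
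\[\varphi\mapsto\sum_n\gamma_n(a)\,(x^n\varphi)(0)\]
is an algebra map on functions near the origin, by Leibniz's formula. So it is a point of $H(R')$. Invariant derivations commute, so this point is biadditive and $R$-balanced in $(a,x)$. We get a homomorphism
\[\exp\colon I\otimes_R\Lie H\to\ker\bigl(H(R')\to H(R'/IR')\bigr),\]
functorial in $H$, in $R'$ and in $(R,I,\gamma)$. For $m\ge2$ we have $\gamma_m(I^{[n]})\subset I^{[n+1]}$. So if $R'$ is flat over $R$, then $\exp$ induces the usual isomorphism on each graded piece of the filtration by the $I^{[n]}$, and is bijective.

For a vector bundle $V$ over $R'$ and $\lambda\in I\otimes_R\Hom_{R'}(V,\Lie H)$, we get a homomorphism $\exp\lambda\colon V\to H$ with derivative $\lambda$. One has $g\circ\exp\lambda=\exp(\Lie(g)\lambda)$ for every homomorphism $g$ of smooth groups. If $H$ is a vector group, then $\exp\lambda=\lambda$.

\begin{lemma}\label{expF}
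For a smooth $S$-group scheme $H$, the map $\mu\mapsto\exp(\mu)\circ\dlog$ is a bijection from $\Hom_R(\omega_L,I\Lie H)$ to the group of homomorphisms $F\to H$ which are trivial modulo $I$.
\end{lemma}
\begin{proof}
Filter both groups by means of the ideals $I^{[n]}$. By \ref{smooth} over $R/I^{[n+1]}$, the $n$-th graded piece of the target injects into that of the source. The composite of our map with this injection is the identity. So our map is bijective on graded pieces.
\end{proof}

\begin{lemma}\label{linear}
Let $V,V'$ be vector bundles over $R$. Suppose given additive maps $I'\otimes V\to I'\otimes V'$, natural in the pair formed by an $R$-algebra $R'$ and an ideal $I'$ with nilpotent divided powers. Then they are induced by a linear map $V\to V'$.
\end{lemma}
\begin{proof}
Adding a complement, we may assume that $V$ is free. Evaluation on the truncations of the divided power algebra $R\langle x_1,\dots,x_d\rangle$ shows that the maps are given by a divided power series $\phi$ with coefficients in $V'$. It satisfies $\phi(x+y)=\phi(x)+\phi(y)$. Since $\gamma_n(x+y)=\sum_i\gamma_i(x)\gamma_{n-i}(y)$, only terms of degree one can occur.
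\end{proof}

\subsection{Lifting linear groups}
\begin{lemma}\label{witt}
A connected linear group over a perfect field $k$ of characteristic $p$ lifts to a linear group over $W(k)$.
\end{lemma}
\begin{proof}
The group is the product of a torus, which lifts, and a unipotent group $U$. Choose a filtration $0=U_0\subset\dots\subset U_d=U$ with quotients $\G_a$. Let $\W$ be the group scheme of Witt vectors, with its endomorphisms $\mathsf F$, $\mathsf V$ and $[a]$, and let $\pi\colon\W\to\G_a$ be the first coordinate. By \cite[V, \S1, no.~2]{DG}, every homomorphism $\W\to\G_a$ over $k$ is $\pi\circ c$ for a finite sum $c=\sum[a_n]\mathsf F^n$. By the same reference, every extension of $\W_n$ by $\G_a$ splits over $\W_{n+1}$.

Hence $\pi\colon\W\to U_i/U_{i-1}$ lifts to $e_i\colon\W\to U_i$, and $e_i\mathsf V=\sum_{j<i}e_jc_{ji}$ for finite sums $c_{ji}$ as above. Consider the triangular endomorphism $\mathsf V-(c_{ji})$ of $\W^d$. Over any $k$-algebra, each class in its cokernel has a unique representative $([x_1],\dots,[x_d])$. So the cokernel is a group law on affine $d$-space. It maps isomorphically to $U$, as one sees on graded pieces. Lifting the coefficients $a_n$ to $W(k)$ gives in the same way a group law on affine $d$-space over $W(k)$, and it lifts $U$.
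\end{proof}

\end{document}
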